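\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=2.5cm,left=2.7cm,right=2.7cm]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{A Characterization of Re-equilibration Maps\\ after Population Shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper determines how population shocks can transform stability lattices in
many-to-many matching markets with contracts. \citet{Yang2023} showed that, under
substitutable preferences, re-equilibration after worker exits and firm entries
preserves joins and least elements and does not depend on the order of the shocks.
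We prove the converse: every family of finite lattices and maps with these
properties arises from a single market with two firms. Under the law of aggregate
demand, re-equilibration also preserves meets, the reachable set is an interval,
and the families that arise are characterized by two conditions on rotation
posets. A third condition characterizes one-to-one markets. The three classes are
distinct. Meet preservation and the interval property extend to arbitrary
histories of entry and exit on both sides, and each can fail if a single agent
violates the law of aggregate demand. Without that law, two shocks in opposite
directions can produce any order-preserving map.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The stable allocations of a matching market with substitutable preferences form a
lattice \citep{Blair1988}. For a fixed population, it is known which lattices
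occur. One-to-one markets give exactly the finite distributive lattices
\citep{Blair1984}, the law of aggregate demand gives the same class
\citep{Alkan2002}, and substitutability alone gives all finite lattices
\citep{EnFaenza2025}.

When the population changes, one lattice is carried to another. If workers leave
or firms arrive, deferred acceptance leads from each stable allocation of the old
market to a stable allocation of the new one. \citet{Yang2023} proves that the
resulting map \(\Phi\) preserves joins and least elements, and that the maps of
successive shocks compose. The set of reachable allocations is therefore a
lattice. These results leave open whether \(\Phi\) preserves meets, which sets of
allocations can be the reachable set, and what happens when shocks go in both
directions. This paper answers these questions by determining exactly which maps
occur.

We fix a finite set \(E\) of events, each of which is an exit of workers or an
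entry of firms. Every subset \(s\subseteq E\) defines a population with a
stability lattice \(S_s\), and every pair \(s\subseteq t\) defines a map
\(\Phi_{st}:S_s\to S_t\). We characterize this entire system of lattices and maps,
up to isomorphism, on three preference domains.

Under substitutability, the reverse shock gives the right adjoint \(\Psi\) of
\(\Phi\), and an allocation \(Z\) is reachable if and only if \(\Phi(\Psi(Z))=Z\)
(Theorem~\ref{thm:adjoint}). Our first main result shows that the properties found
by Yang are the only restrictions on the system. Every system that has them arises
in a market with two firms and unit-demand workers (Theorem~\ref{thm:general}).

Under the law of aggregate demand, \(\Phi\) is a lattice homomorphism. It joins
its argument with a fixed allocation and then adds and deletes a fixed set of
contracts. The reachable set consists of \emph{all} post-shock stable allocations
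below its greatest element (Theorem~\ref{thm:interval}). Our second main result
characterizes the systems on this domain: a shock deletes a down-set of the
rotation poset and attaches an up-set, and a deleted rotation does not return as
further events occur (Theorem~\ref{thm:lad}). One additional condition
characterizes one-to-one markets (Theorem~\ref{thm:onetoone}). Although these two
domains generate the same lattices, two events suffice to tell their systems
apart. Any one substitutable preference that violates the law of aggregate demand
can destroy meet preservation and the interval property
(Proposition~\ref{prop:maximal}).

We then drop the assumption that shocks are one-sided
(Theorem~\ref{thm:history}). Under the law of aggregate demand, every history of
entries and exits induces a lattice homomorphism onto an interval. Under
substitutability alone, one entry followed by one exit can induce any
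order-preserving map, and the reachable set need not be a lattice.

The paper is related to three lines of work. The first concerns comparative
statics and restabilization \citep{Crawford1991,Blum1997,BlumRothblum2002,Cantala2004}.
\citet{Danilov2021} construct a transition between stable sets when the choice
function of one side expands. The closest paper is \citet{Yang2023}, whose results
we use as stated in Proposition~\ref{prop:known}. Theorem~\ref{thm:adjoint} is a
short consequence of them, and Theorem~\ref{thm:interval} sharpens Yang's formula
for \(\Phi\) under the law of aggregate demand. To our knowledge, converses to
these results have not been given.

The second concerns the representation of stability lattices. Rotations are due to
\citet{Irving1986}; see also \citet{Gusfield1989}. \citet{FaenzaZhang2023} extend
them to the law of aggregate demand, and \citet{Gangam2026} use them to study
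matchings that remain stable when preferences change. The representation theorems
for a fixed population are the case \(E=\emptyset\) of ours. In that case our
construction realizes a lattice \(L\) with \(2|L|+2\) agents, compared with
\(O(|L|^4)\) in \citet{EnFaenza2025}.

The third describes stable matchings as fixed points of monotone maps
\citep{Fleiner2003,Hatfield2005}, or of comparator circuits and nonexpansive
Boolean networks \citep{Mayr1992,Feder1995}. We borrow this viewpoint and use it
to build markets from maps. The main new device is a nonexpansive gate that turns
a precedence constraint between two rotations on or off, depending on the
population.

Section~\ref{sec:model} presents the model, and Section~\ref{sec:reverse} studies
reverse shocks. Sections~\ref{sec:general} and~\ref{sec:lad} prove the
characterizations. Section~\ref{sec:history} treats two-sided shocks, and
Section~\ref{sec:conclusion} concludes. Auxiliary results are proved in the
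Appendix.

\section{Model and Population Shocks}
\label{sec:model}

\subsection{Matching with Contracts}

There are finite sets \(W\) of workers, \(F\) of firms, and \(X\) of contracts. A
contract \(x\) has a worker \(w(x)\) and a firm \(f(x)\). For \(Y\subseteq X\),
let \(Y_i\) be the set of contracts in \(Y\) that involve agent \(i\). Agent \(i\)
has a choice function with \(C_i(Y)=C_i(Y_i)\subseteq Y_i\). For a set \(A\) of
agents on one side, put \(Y_A=\bigcup_{i\in A}Y_i\) and
\(C_A(Y)=\bigcup_{i\in A}C_i(Y)\). We abbreviate \(Y\cup\{x\}\) to \(Y+x\).

All choice functions are assumed to satisfy \emph{substitutability} and
\emph{irrelevance of rejected contracts} (IRC): for \(Y\subseteq Z\),
\[
C_i(Z)\cap Y\subseteq C_i(Y),
\qquad\text{and}\qquad
C_i(Z)\subseteq Y\ \Longrightarrow\ C_i(Y)=C_i(Z).
\]
Together these are equivalent to \emph{path independence},
\(C_i(Y\cup Z)=C_i(C_i(Y)\cup Z)\) \citep{Aizerman1981}. Every such function is
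induced by a strict preference over sets of contracts. To see this, rank the sets
with \(C_i(Y)=Y\) by a linear extension of the order in which \(Z\) is above \(Y\)
when \(C_i(Y\cup Z)=Z\), and place all other sets below \(\emptyset\).

\begin{definition}
Agent \(i\) satisfies the \emph{law of aggregate demand} (LAD) if
\(|C_i(Y)|\le|C_i(Z)|\) whenever \(Y\subseteq Z\). The agent has \emph{unit
demand} if she chooses the best available acceptable contract under a strict
ranking \(\succ_i\). A market satisfies LAD if every agent does, and it is
\emph{one-to-one} if every agent has unit demand.
\end{definition}

Let \(W'\subseteq W\) and \(F'\subseteq F\). A set \(Y\) of contracts between
\(W'\) and \(F'\) is \emph{stable} in \((W',F')\) if \(C_{W'}(Y)=C_{F'}(Y)=Y\) and
no contract \emph{blocks} \(Y\), that is, no \(x\notin Y\) lies in
\(C_{W'}(Y+x)\cap C_{F'}(Y+x)\).

\subsection{Events and Re-equilibration}

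An \emph{event} is the exit of a set of workers or the entry of a set of firms.
Fix a finite set \(E\) of events involving pairwise disjoint sets of agents. A
\emph{state} \(s\subseteq E\) lists the events that have occurred. Let \(W_s\) and
\(F_s\) be the workers and firms present in state \(s\), and let \(S_s\) be the
set of stable allocations of \((W_s,F_s)\). If \(s\subseteq t\), then
\(W_t\subseteq W_s\) and \(F_s\subseteq F_t\), so the move from \(s\) to \(t\) is
a one-sided shock in the sense of \citet{Yang2023}. Every one-sided shock has this
form. If each agent is a separate event, the states cover all submarkets.

We regard each stable allocation as labeled by its state. For \(s\subseteq t\),
\(Y\in S_s\) and \(Z\in S_t\), write
\[
Y\preceq Z\quad\Longleftrightarrow\quad C_{W_t}(Y\cup Z)=Z.
\]
This relation is transitive by path independence. On \(S_s\) it is the workers'
Blair order.

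The following facts are known. Part (i) is due to \citet{Blair1988}. The others
are from \citet{Yang2023}: (ii) is Theorem~10 there, (iii) combines Proposition~2
with Theorems~3 and~6, (iv) is Theorem~11, and (v) combines Propositions~2 and~5.

\begin{proposition}
\label{prop:known}
Let \(r\subseteq s\subseteq t\), \(Y\in S_s\) and \(Z\in S_t\).
\begin{enumerate}
\item[(i)] \((S_s,\preceq)\) is a nonempty lattice.
\item[(ii)] \(Y\preceq Z\) if and only if \(C_{F_s}(Y\cup Z)=Y\).
\item[(iii)] The set \(\{Z'\in S_t:Y\preceq Z'\}\) has a least element
\(\Phi_{st}(Y)\). It is the outcome of firm-proposing deferred acceptance in state
\(t\), started from \(Y_{W_t}\).
\item[(iv)] \(\Phi_{rt}=\Phi_{st}\circ\Phi_{rs}\).
\item[(v)] Under LAD, \(C_{W_t}(Y\cup Z)\in S_t\).
\end{enumerate}
\end{proposition}

We call \(\Phi_{st}\) the \emph{re-equilibration map} and \(\Phi_{st}(S_s)\) the
\emph{reachable set}. The operations of \(S_s\) are written \(\vee\) and
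\(\wedge\), its least and greatest elements \(\bot_s\) and \(\top_s\), and its
intervals \([Y,Y']\). For a finite poset \(P\), let \(\mathcal O(P)\) be the
lattice of its down-sets.

\subsection{Systems and Their Realization}

\begin{definition}
A \emph{system} on \(E\) consists of finite lattices \(L_s\), for \(s\subseteq E\),
and maps \(\phi_{st}:L_s\to L_t\), for \(s\subseteq t\). Two systems are
\emph{isomorphic} if there are lattice isomorphisms, one for each state, that
commute with the maps. A market with event set \(E\) \emph{realizes} every system
isomorphic to \((S_s,\Phi_{st})\).
\end{definition}

By Proposition~\ref{prop:known}(iii), a market realizes a system with
\(\phi_{ss}=\mathrm{id}\) whenever there are bijections \(\theta_s:L_s\to S_s\)
such that
\begin{equation}
\label{eq:criterion}
\theta_s(a)\preceq\theta_t(b)\quad\Longleftrightarrow\quad\phi_{st}(a)\le b
\qquad(s\subseteq t,\ a\in L_s,\ b\in L_t).
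\end{equation}

In our constructions, every event is an exit of unit-demand workers. The next
lemma converts such an event into a single-agent event of either type.

\begin{lemma}
\label{lem:events}
An exit of a set of unit-demand workers can be replaced by the entry of one firm,
or by the exit of one worker, without changing the system realized. All agents
added or modified in the process satisfy LAD.
\end{lemma}

\section{Reverse Shocks and Reachability}
\label{sec:reverse}

Exchange the names of workers and firms, and replace each state by its complement.
By Proposition~\ref{prop:known}(ii), this reverses \(\preceq\). Hence, for
\(s\subseteq t\) and \(Z\in S_t\), the set \(\{Y\in S_s:Y\preceq Z\}\) has a
greatest element \(\Psi_{st}(Z)\). It is the outcome of worker-proposing deferred
acceptance after the shock is undone. We omit subscripts when \(s\) and \(t\) are
fixed.

\begin{theorem}
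\label{thm:adjoint}
For \(s\subseteq t\), \(Y\in S_s\) and \(Z\in S_t\),
\begin{equation}
\label{eq:adjoint}
\Phi(Y)\preceq Z\quad\Longleftrightarrow\quad Y\preceq Z
\quad\Longleftrightarrow\quad Y\preceq\Psi(Z).
\end{equation}
Consequently:
\begin{enumerate}
\item[(i)] \(\Phi\) preserves joins and the least element, and \(\Psi\) preserves
meets and the greatest element;
\item[(ii)] \(\Phi\Psi(Z)\) is the greatest reachable allocation below \(Z\), so
\(Z\) is reachable if and only if \(\Phi\Psi(Z)=Z\);
\item[(iii)] \(\Phi\) and \(\Psi\) restrict to mutually inverse order isomorphisms
between \(\Psi(S_t)\) and \(\Phi(S_s)\).
\end{enumerate}
\end{theorem}

\begin{proof}
If \(Y\preceq Z\), then \(\Phi(Y)\preceq Z\) by minimality. The converse follows
from \(Y\preceq\Phi(Y)\) and transitivity. The second equivalence is symmetric.

For any family \((Y_j)\) in \(S_s\), possibly empty, \eqref{eq:adjoint} shows that
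\(\Phi(\bigvee_jY_j)\preceq Z\) if and only if every \(Y_j\preceq\Psi(Z)\), that
is, every \(\Phi(Y_j)\preceq Z\). This proves (i) for \(\Phi\), and the proof for
\(\Psi\) is dual. In particular, both maps preserve order. Next,
\eqref{eq:adjoint} gives \(\Phi\Psi(Z)\preceq Z\) and \(Y\preceq\Psi\Phi(Y)\). If
\(\Phi(Y)\preceq Z\), then \(Y\preceq\Psi(Z)\) and so
\(\Phi(Y)\preceq\Phi\Psi(Z)\). This proves (ii). The same two inequalities give
\(\Phi\Psi\Phi=\Phi\) and \(\Psi\Phi\Psi=\Psi\), which prove (iii).
\end{proof}

Part (i) recovers Yang's join-preservation theorem. By (ii), two runs of deferred
acceptance decide whether a given allocation is reachable. Finally,
\eqref{eq:adjoint} shows that \(\Phi\) determines \(\Psi\), so a system also
describes all reverse shocks.

\section{Characterization under Substitutability}
\label{sec:general}

We first turn an arbitrary monotone map into a market. We then choose a map whose
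fixed points form the required lattices.

\subsection{The Market of a Monotone Map}

Let \(V\) and \(K\) be finite sets, with \(K\) partitioned into sets \(K_e\) for
\(e\in E\). Let \(g:2^K\times2^V\to2^V\) be monotone, and put
\[
K(s)=\bigcup_{e\in s}K_e,\qquad g_s(A)=g(K(s),A).
\]
Call \(g\) \emph{nonexpansive} if adding one element to either argument adds at
most one element to its value.

The market \(\mathcal M(g)\) has two firms, \(f\) and \(f'\), and unit-demand
workers \(u_k\) for \(k\in K\) and \(w_v,w'_v\) for \(v\in V\). Each pair has at
most one contract, so we identify contracts with partners. Worker \(u_k\) accepts
only \(f\). Worker \(w_v\) ranks \(f'\) above \(f\), and \(w'_v\) ranks \(f\)
above \(f'\). Offered a set \(B\) of workers, the firms choose as follows.
\begin{itemize}
\item Firm \(f'\) takes every \(w'_v\in B\). It takes \(w_v\in B\) if and only if
\(w'_v\notin B\).
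\item Firm \(f\) takes every \(u_k\in B\) and every \(w_v\in B\). It takes
\(w'_v\in B\) if and only if
\[
v\in g\bigl(\{k:u_k\notin B\},\ \{v':w_{v'}\notin B\}\bigr).
\]
\end{itemize}
Event \(e\) is the exit of the workers \(u_k\) with \(k\in K_e\).

For \(A\subseteq V\), define an allocation \(Y(s,A)\). Every \(u_k\) who is
present works for \(f\). If \(v\in A\), then \(w_v\) and \(w'_v\) have their first
choices. If \(v\notin A\), they have their second choices.

\begin{lemma}
\label{lem:network}
All agents of \(\mathcal M(g)\) satisfy substitutability and IRC. All agents other
than \(f\) satisfy LAD, and so does \(f\) if \(g\) is nonexpansive. Moreover,
\[
S_s=\{Y(s,A):g_s(A)=A\},
\]
and for \(s\subseteq t\), stable allocations satisfy \(Y(s,A)\preceq Y(t,A')\) if
and only if \(A\subseteq A'\).
\end{lemma}

\subsection{The Characterization}

\begin{theorem}
\label{thm:general}
A system is realized by a market with substitutable preferences if and only if,
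for all \(r\subseteq s\subseteq t\),
\begin{enumerate}
\item[(S1)] \(\phi_{ss}=\mathrm{id}\) and \(\phi_{rt}=\phi_{st}\circ\phi_{rs}\);
\item[(S2)] \(\phi_{st}\) preserves joins and the least element.
\end{enumerate}
The market can be chosen to have two firms and \(|E|+2\sum_s|L_s|\) unit-demand
workers, with each event the exit of one worker.
\end{theorem}

\begin{proof}
Necessity follows from Proposition~\ref{prop:known} and Theorem~\ref{thm:adjoint}.
For sufficiency, let \(K=E\), \(K_e=\{e\}\), and
\(V=\{(r,a):r\subseteq E,\ a\in L_r\}\). For \(b\in L_s\) and \(A\subseteq V\),
define
\begin{align*}
D(s,b)&=\{(r,a)\in V:r\subseteq s,\ \phi_{rs}(a)\le b\},\\
m(s,A)&=\bigvee\{\phi_{rs}(a):(r,a)\in A,\ r\subseteq s\}\in L_s,
\end{align*}
and put \(g(s,A)=D(s,m(s,A))\).

For \(s\subseteq t\), \(b\in L_s\) and \(c\in L_t\), we have
\begin{equation}
\label{eq:D}
D(s,b)\subseteq D(t,c)\quad\Longleftrightarrow\quad\phi_{st}(b)\le c.
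\end{equation}
The forward implication holds because \((s,b)\in D(s,b)\). Conversely, if
\(\phi_{st}(b)\le c\) and \((r,a)\in D(s,b)\), then
\(\phi_{rt}(a)=\phi_{st}\phi_{rs}(a)\le\phi_{st}(b)\le c\).

If \(s\subseteq t\) and \(A\subseteq A'\), then (S1) and (S2) give
\[
\phi_{st}(m(s,A))=\bigvee\{\phi_{rt}(a):(r,a)\in A,\ r\subseteq s\}\le m(t,A').
\]
By \eqref{eq:D}, \(g\) is monotone. Since \(m(s,D(s,b))=b\), the fixed points of
\(g_s\) are exactly the sets \(D(s,b)\) with \(b\in L_s\), and these sets are
distinct. By Lemma~\ref{lem:network} and \eqref{eq:D}, the maps
\(\theta_s(b)=Y(s,D(s,b))\) are bijections satisfying \eqref{eq:criterion} in
\(\mathcal M(g)\).
\end{proof}

\begin{corollary}
\label{cor:general}
Let \(L\) and \(L'\) be finite lattices.
\begin{enumerate}
\item[(i)] Every map \(L\to L'\) that preserves joins and the least element is, up
to isomorphism, the re-equilibration map for the exit of one worker.
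\item[(ii)] A subset of \(L'\) occurs as the reachable set of a market with
post-shock lattice \(L'\) if and only if it is closed under joins and contains the
least element.
\item[(iii)] \(L\) is the stability lattice of a many-to-one market with two firms
and \(2|L|\) workers.
\end{enumerate}
\end{corollary}

Parts (i) and (iii) are the cases \(|E|=1\) and \(E=\emptyset\). Part (ii) follows
by applying (i) to the inclusion of the subset.

\section{Characterization under the Law of Aggregate Demand}
\label{sec:lad}

Let \(\chi(Y)\in\{0,1\}^X\) be the indicator vector of \(Y\).

\subsection{The Reachable Interval}

The results of this section rest on an identity linking two markets. For \(s=t\)
it is known \citep{Alkan2002,Fleiner2003}.

\begin{lemma}
\label{lem:exchange}
Assume LAD. For \(s\subseteq t\), \(Y\in S_s\) and \(Z\in S_t\),
\[
\chi(Y)+\chi(Z)=\chi\bigl(Y\wedge\Psi(Z)\bigr)+\chi\bigl(\Phi(Y)\vee Z\bigr).
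\]
In particular, \(\chi(Y)+\chi(Y')=\chi(Y\wedge Y')+\chi(Y\vee Y')\) on \(S_s\),
and \(S_s\) is distributive.
\end{lemma}

\begin{theorem}
\label{thm:interval}
Assume LAD, and let \(s\subseteq t\). Put \(a=\Psi(\bot_t)\), \(b=\Phi(\top_s)\)
and \(\delta=\chi(\bot_t)-\chi(a)\). Then, for \(Y\in S_s\) and \(Z\in S_t\),
\begin{equation}
\label{eq:translation}
\chi(\Phi(Y))=\chi(Y\vee a)+\delta,\qquad \chi(\Psi(Z))=\chi(Z\wedge b)-\delta.
\end{equation}
The maps \(\Phi\) and \(\Psi\) preserve both joins and meets. Their images are the
intervals \([\bot_t,b]\) and \([a,\top_s]\), between which they are mutually
inverse isomorphisms.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:exchange} with \(Z=\bot_t\) gives
\[
\chi(\Phi(Y))=\chi(\bot_t)+\chi(Y)-\chi(Y\wedge a)
=\chi(\bot_t)+\chi(Y\vee a)-\chi(a),
\]
which is the first formula. In particular, \(\chi(b)=\chi(\top_s)+\delta\). The
lemma with \(Y=\top_s\) gives
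\[
\chi(\Psi(Z))=\chi(\top_s)+\chi(Z)-\chi(b\vee Z)
=\chi(\top_s)+\chi(Z\wedge b)-\chi(b),
\]
which is the second.

By monotonicity, \(a\preceq\Psi(Z)\) and \(\Phi(Y)\preceq b\). Substituting each
formula into the other therefore gives
\[
\Phi\Psi(Z)=Z\wedge b,\qquad\Psi\Phi(Y)=Y\vee a.
\]
By Theorem~\ref{thm:adjoint}, the images are the stated intervals, and the maps
are inverse isomorphisms between them. Finally, \(\Phi\) is the composite of
\(Y\mapsto Y\vee a\), which is a homomorphism by distributivity, and an
isomorphism onto an interval. The argument for \(\Psi\) is dual.
\end{proof}

\subsection{Rotation Families}

Write \(Y\lessdot Y'\) if \(Y'\) covers \(Y\) in \(S_s\). The \emph{rotation} of
this cover is the vector \(\chi(Y')-\chi(Y)\). Let \(R_s\) be the set of rotations
in state \(s\). Since rotations are vectors in \(\mathbb Z^X\), one rotation can
belong to several states. Part (ii) of the next lemma is essentially the
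representation of \citet{FaenzaZhang2023}.

\begin{lemma}
\label{lem:rotations}
Assume LAD.
\begin{enumerate}
\item[(i)] Let \(s\subseteq t\). If \(Y\lessdot Y'\) in \(S_s\), \(Z\lessdot Z'\)
in \(S_t\), and \(Y'\preceq Z\), then the two covers have different rotations.
\item[(ii)] There are a partial order \(\le_s\) on \(R_s\) and an isomorphism
\(I_s:S_s\to\mathcal O(R_s)\) such that, for each cover \(Y\lessdot Y'\), the set
\(I_s(Y')\setminus I_s(Y)\) consists of its rotation.
\end{enumerate}
\end{lemma}

\begin{definition}
A \emph{rotation family} on \(E\) is a family of finite posets \((R_s,\le_s)\),
whose ground sets may overlap, such that for all \(r\subseteq s\subseteq t\),
\begin{enumerate}
\item[(R1)] \(R_s\cap R_t\) is an up-set of \(R_s\) and a down-set of \(R_t\), and
the two orders agree on it;
\item[(R2)] \(R_r\cap R_t\subseteq R_s\).
\end{enumerate}
The system it \emph{generates} is given by \(L_s=\mathcal O(R_s)\) and
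\(\phi_{st}(I)=I\cap R_t\).
\end{definition}

\begin{theorem}
\label{thm:lad}
A system is realized by a market satisfying LAD if and only if it is isomorphic to
the system generated by a rotation family. Each event can be prescribed to be the
exit of one worker or the entry of one firm.
\end{theorem}

\begin{proof}
\emph{Necessity.} Let \(s\subseteq t\), with \(a\) and \(b\) as in
Theorem~\ref{thm:interval}. On \([a,\top_s]\), the map \(\Phi\) is translation by
\(\delta\), so it takes each cover to a cover with the same rotation. Following a
maximal chain from \(a\) to \(Y\vee a\) gives
\[
I_t(\Phi(Y))=I_s(Y)\setminus I_s(a).
\]
Taking \(Y=\top_s\) shows that \(M:=R_s\setminus I_s(a)\) equals \(I_t(b)\). Thus
\(M\) is an up-set of \(R_s\) and a down-set of \(R_t\). As \(Y\) varies, the
right side of the display runs through the down-sets of \((M,\le_s)\), and the
left side through those of \((M,\le_t)\). Hence the orders agree on \(M\).

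An element of \(R_t\setminus M\) is the rotation of a cover \(Z\lessdot Z'\) with
\(b\preceq Z\). Every element of \(S_s\) lies below \(b\), so by
Lemma~\ref{lem:rotations}(i) this rotation is not in \(R_s\). Therefore
\(M=R_s\cap R_t\). This proves (R1) and
\begin{equation}
\label{eq:forward}
I_t(\Phi_{st}(Y))=I_s(Y)\cap R_t.
\end{equation}
Evaluating \(\Phi_{rt}=\Phi_{st}\Phi_{rs}\) at \(\top_r\) gives
\(R_r\cap R_t=R_r\cap R_s\cap R_t\), which is (R2).

\medskip
\emph{Sufficiency.} Fix a rotation family and put \(R=\bigcup_sR_s\). We construct
a monotone nonexpansive map \(g\), with \(V=R\), as a sequence of gates.

\smallskip
\emph{Step 1: control bits.} For a set \(\mathcal C\) of states, define
nondecreasing functions \(\alpha,\beta:2^E\to\{0,1\}\) by
\begin{align*}
\alpha(s)=1&\quad\Longleftrightarrow\quad r\subseteq s\text{ for some }r\in\mathcal C,\\
\beta(s)=0&\quad\Longleftrightarrow\quad s\subseteq t\text{ for some }t\in\mathcal C.
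\end{align*}
Write \(\alpha_\rho,\beta_\rho\) for these functions when
\(\mathcal C=\{s:\rho\in R_s\}\). Write \(\alpha_{\sigma\rho},\beta_{\sigma\rho}\)
when \(\mathcal C=\{s:\sigma,\rho\in R_s,\ \sigma<_s\rho\}\). By (R1) and (R2),
each of these sets \(\mathcal C\) contains every state lying between two of its
members. Hence \(s\in\mathcal C\) if and only if \((\alpha(s),\beta(s))=(1,0)\).
In state \(s\), the set \(R\) is partitioned into \(R_s\) and
\[
N_s=\{\rho:\alpha_\rho(s)=0\},\qquad D_s=\{\rho:\alpha_\rho(s)=\beta_\rho(s)=1\}.
\]

\smallskip
\emph{Step 2: gates.} Identify subsets of \(R\) with vectors \(x\in\{0,1\}^R\).
First, for each \(\rho\), apply the gate
\[
x_\rho\ \mapsto\ \alpha_\rho\wedge(x_\rho\vee\beta_\rho).
\]
Then run through the ordered pairs \((\sigma,\rho)\) of distinct elements in any
fixed order, and apply to each the gate
\begin{equation}
\label{eq:gate}
(x_\sigma,x_\rho)\ \mapsto\
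\begin{cases}
(x_\sigma,\ 0)&\text{if }(\alpha_{\sigma\rho},\beta_{\sigma\rho})=(0,0),\\
(x_\sigma\vee x_\rho,\ x_\sigma\wedge x_\rho)&\text{if }(\alpha_{\sigma\rho},\beta_{\sigma\rho})=(1,0),\\
(x_\sigma,\ x_\rho)&\text{if }(\alpha_{\sigma\rho},\beta_{\sigma\rho})=(0,1),\\
(1,\ x_\rho)&\text{if }(\alpha_{\sigma\rho},\beta_{\sigma\rho})=(1,1).
\end{cases}
\end{equation}
Each row of \eqref{eq:gate} is monotone in \(x\). The first row lies below the two
middle rows, which lie below the last. The numbers of ones in the four outputs are
\[
x_\sigma,\qquad x_\sigma+x_\rho,\qquad x_\sigma+x_\rho,\qquad 1+x_\rho.
\]
Thus every gate is monotone in all of its inputs, control bits included, and
raising one input raises at most one output.

Number the control bits \(1,\dots,n\). Let \(K_e=\{e\}\times\{1,\dots,n\}\). Given
\(T\subseteq K\), evaluate the \(j\)th control bit at \(\{e:(e,j)\in T\}\), and
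let \(g(T,x)\) be the result of applying the gates to \(x\). Each element of \(K\)
affects one control bit, and each control bit enters one gate. Adding one element
to \(T\) or to \(x\) therefore raises at most one coordinate at each stage. So
\(g\) is monotone and nonexpansive.

\smallskip
\emph{Step 3: fixed points.} At \(T=K(s)\), all control bits are evaluated at
\(s\). The first gates set \(x=0\) on \(N_s\) and \(x=1\) on \(D_s\), and leave
\(x\) unchanged on \(R_s\). The second row of \eqref{eq:gate} applies exactly when
\(\sigma<_s\rho\), and so it changes only coordinates in \(R_s\). We claim that
the other rows change nothing.

Suppose that the first row applies. Then \(\sigma<_t\rho\) for some
\(t\supseteq s\). If \(\alpha_\rho(s)=1\), then (R2) gives \(\rho\in R_s\), and
(R1) gives \(\sigma<_s\rho\), a contradiction. So \(\rho\in N_s\), and \(x_\rho\)
is already \(0\). Suppose that the last row applies. Then \(\sigma<_r\rho\) for
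some \(r\subseteq s\). If \(\sigma\in R_s\), then (R1) gives \(\sigma<_s\rho\),
again a contradiction. So \(\sigma\in D_s\), and \(x_\sigma\) is already \(1\).
This proves the claim.

Let \(\ell\) number \(R_s\) along a linear extension. A gate in the second row
changes \(x\) exactly when \((x_\sigma,x_\rho)=(0,1)\), and it then strictly
lowers \(\sum_{\tau\in R_s}\ell(\tau)x_\tau\). No such change can occur at a fixed
point. It follows that the fixed points of \(g_s\) are exactly the sets
\(D_s\cup I\) with \(I\in\mathcal O(R_s)\).

For \(s\subseteq t\), we have \(D_s\subseteq D_t\),
\(R_s\setminus R_t\subseteq D_t\) and \(R_t\cap D_t=\emptyset\). Hence, for
\(I\in\mathcal O(R_s)\) and \(J\in\mathcal O(R_t)\),
\[
D_s\cup I\subseteq D_t\cup J\quad\Longleftrightarrow\quad I\cap R_t\subseteq J.
\]
By Lemma~\ref{lem:network}, \(\mathcal M(g)\) satisfies LAD and
\eqref{eq:criterion}. Lemma~\ref{lem:events} gives the last assertion of the
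theorem.
\end{proof}

\subsection{One-to-One Markets}

In a one-to-one market, an immediate precedence between two rotations is enforced
by a single contract. This is the content of the classical precedence rules
\citep{Gusfield1989}, and it restricts how the order can vary with the population.
For an agent \(i\) whose assignment is changed by a rotation \(\rho\), let
\(\rho^-(i)\) and \(\rho^+(i)\) be her assignments before and after the change.
Under unit demand these depend only on the vector \(\rho\).

\begin{lemma}
\label{lem:precedence}
In a one-to-one market, suppose that \(\rho\) covers \(\sigma\) in \(R_r\). Then
there is a contract \(x\), with worker \(w\) and firm \(f\), such that \(\sigma\)
changes the assignment of \(w\), \(\rho\) changes the assignment of \(f\), and
\[
x\succ_w\sigma^-(w),\qquad x\succ_f\rho^+(f).
\]
\end{lemma}

\begin{theorem}
\label{thm:onetoone}
A system is realized by a one-to-one market if and only if it is isomorphic to the
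system generated by a rotation family that satisfies the following condition.
\begin{enumerate}
\item[(R3)] Suppose that \(\rho\) covers \(\sigma\) in one of the posets. If
\(s\subseteq t\), \(\rho\in R_s\) and \(\sigma\in R_t\), then \(\sigma\in R_s\)
and \(\sigma<_s\rho\).
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Necessity.} By the proof of Theorem~\ref{thm:lad}, the rotation posets of
the market form a rotation family that generates its system. Suppose that (R3)
fails for \(\sigma,\rho,s,t\), and take \(x,w,f\) from Lemma~\ref{lem:precedence}.
Let \(Y\in S_s\) satisfy \(I_s(Y)=\{\tau:\tau\le_s\rho\}\). Then \(f\in F_s\), and
\(f\) holds \(\rho^+(f)\) in \(Y\). By \eqref{eq:forward},
\(\sigma\notin I_t(\Phi_{st}(Y))\). Hence \(\sigma\) is the rotation of a cover
\(Z\lessdot Z'\) in \(S_t\) with \(Y\preceq Z\). Thus \(w\in W_t\subseteq W_s\),
and her assignment in \(Y\) is no better than \(\sigma^-(w)\). So \(x\) blocks
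\(Y\), a contradiction.

\medskip
\emph{Sufficiency.} Write \(\sigma\to\rho\) if \(\rho\) covers \(\sigma\) in one
of the posets, and define \(\alpha_\rho,\beta_\rho\) as above. Following
\citet{Irving1986}, we represent each \(\rho\) by a block of two workers and two
firms. We add a control worker \(u_\rho\) and a control firm \(h_\rho\). The
rankings in the block are as follows, best first, with any order inside
parentheses:
\begin{align*}
w_\rho&:\ h_\rho,\ f'_\rho,\ (f_\tau:\rho\to\tau),\ f_\rho;
& w'_\rho&:\ f_\rho,\ f'_\rho;\\
f_\rho&:\ u_\rho,\ w_\rho,\ (w_\sigma:\sigma\to\rho),\ w'_\rho;
& f'_\rho&:\ w'_\rho,\ w_\rho.
\end{align*}

For a nondecreasing \(\gamma:2^E\to\{0,1\}\), a \emph{\(\gamma\)-worker} \(u\) is
built from new agents as follows. For each \(r\) with \(\gamma(r)=1\), there are a
firm \(c_r\) and workers \(z_{r,e}\) for \(e\in r\). Worker \(z_{r,e}\) accepts
only \(c_r\) and exits in event \(e\). Firm \(c_r\) ranks these workers first and
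\(u\) last. Worker \(u\) ranks the firms \(c_r\) first, followed by one \emph{last
firm}, which ranks her first. In state \(s\), firm \(c_r\) has none of its workers
\(z_{r,e}\) left exactly when \(r\subseteq s\). Stability therefore determines the
assignments of these agents, and \(u\) is matched to her last firm exactly when
\(\gamma(s)=0\). Otherwise she is matched to a firm that she prefers.

Let \(u_\rho\) be an \(\alpha_\rho\)-worker with last firm \(f_\rho\). Let
\(h_\rho\) be the last firm of a \(\beta_\rho\)-worker, and let it rank \(w_\rho\)
second. In every stable matching of state \(s\), the pair \(u_\rho f_\rho\) is
matched exactly when \(\alpha_\rho(s)=0\), and the pair \(w_\rho h_\rho\) exactly
when \(\beta_\rho(s)=1\). A control agent who is not so matched has a better
partner.

Call \(w_\sigma f_\rho\) a \emph{cross pair} if \(\sigma\to\rho\). If
\(\beta_\sigma(s)=1\) or \(\alpha_\rho(s)=0\), one member of the pair holds a
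first choice, and the pair can be ignored. Otherwise there are
\(r\subseteq s\subseteq t\) with \(\rho\in R_r\) and \(\sigma\in R_t\). Then (R3)
gives \(\sigma<_r\rho\), (R1) gives \(\rho\in R_t\), and (R2) and (R1) give
\(\sigma<_s\rho\). Thus the remaining cross pairs satisfy \(\sigma<_s\rho\), and
they include all covers of \(R_s\).

If \(\rho\notin R_s\), no remaining cross pair meets its block, and the
assignments in the block are determined. When \(\alpha_\rho(s)=0\), the pair
\(w'_\rho f'_\rho\) is matched, and \(w_\rho\) is either with \(h_\rho\) or
unmatched. When \(\alpha_\rho(s)=\beta_\rho(s)=1\), the pairs \(w_\rho h_\rho\)
and \(w'_\rho f_\rho\) are matched.

No cross pair belongs to a stable matching. Indeed, suppose that
\(w_\sigma f_\rho\) does, with \(\rho\) maximal in \(R_s\) among such pairs. Since
\(f_\rho\) prefers \(w_\rho\), that worker has a partner better than \(f_\rho\).
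By maximality, the partner is \(f'_\rho\). Then \(w'_\rho\) is unmatched and
blocks with \(f'_\rho\). Consequently, the block of each \(\rho\in R_s\) is either
\emph{off}, with pairs \(w_\rho f_\rho\) and \(w'_\rho f'_\rho\), or \emph{on},
with pairs \(w_\rho f'_\rho\) and \(w'_\rho f_\rho\). Neither configuration is
blocked from inside. A remaining cross pair \(w_\sigma f_\rho\) blocks exactly
when \(\sigma\) is off and \(\rho\) is on. So recording the blocks that are on
gives a bijection from \(S_s\) to \(\mathcal O(R_s)\).

Finally, let \(s\subseteq t\), and let \(Y\in S_s\) and \(Z\in S_t\) correspond to
\(I\) and \(J\). A worker whose assignment is constant on \(S_t\) weakly prefers
\(Z\) to \(Y\), because \(Y\preceq\Phi_{st}(Y)\). The other workers are \(w_\rho\)
and \(w'_\rho\) for \(\rho\in R_t\). If \(\rho\in R_t\setminus R_s\), then
\(\alpha_\rho(s)=\beta_\rho(s)=0\). In \(Y\), worker \(w_\rho\) is then unmatched
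and \(w'_\rho\) has her last choice, so both weakly prefer \(Z\). If
\(\rho\in R_s\cap R_t\), both workers prefer on to off. Hence \(Y\preceq Z\) if
and only if \(I\cap R_t\subseteq J\), which is \eqref{eq:criterion}.
\end{proof}

\subsection{Comparison of the Domains}

For a single shock, LAD and one-to-one markets give the same maps.

\begin{corollary}
\label{cor:single}
For a map \(\phi:L\to L'\) between finite lattices, the following are equivalent.
\begin{enumerate}
\item[(i)] \(\phi\) is isomorphic to a re-equilibration map of a market satisfying
LAD.
\item[(ii)] \(\phi\) is isomorphic to a re-equilibration map of a one-to-one
market.
\item[(iii)] \(L\) and \(L'\) are distributive, and \(\phi(y)=\psi(y\vee a)\) for
an isomorphism \(\psi\) from an interval \([a,\top]\) of \(L\) onto an interval
\([\bot,b]\) of \(L'\).
\end{enumerate}
\end{corollary}

With more events, the three domains give different systems.

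\begin{example}[LAD, but not one-to-one]
\label{ex:order}
Let \(E=\{1,2\}\), \(R_\emptyset=\{\sigma\}\), \(R_E=\{\rho\}\), and
\(R_{\{1\}}=R_{\{2\}}=\{\sigma,\rho\}\). Let \(\sigma<\rho\) in state \(\{1\}\),
and let the two be incomparable in state \(\{2\}\). This is a rotation family, so
its system is realized under LAD.

Consider any rotation family that generates an isomorphic system. Since
\(\phi_{\emptyset,\{j\}}\) is injective and \(\phi_{\{j\},E}\) is surjective, both
\(R_{\{1\}}\) and \(R_{\{2\}}\) contain the singletons \(R_\emptyset\) and
\(R_E\). These singletons differ, since \(\phi_{\emptyset,E}\) is constant. So the
same two elements form a chain in state \(\{1\}\) and an antichain in state
\(\{2\}\). Condition (R3) fails with \(s=t=\{2\}\), and no one-to-one market
realizes the system.
\end{example}

\begin{example}[Substitutable, but not LAD]
\label{ex:twist}
Let \(|E|=3\). Let \(L_\emptyset\) and \(L_E\) have one element, and let every
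other \(L_s\) be \(\{0,1\}^2\). The six inclusions between singletons and pairs
form a hexagon. Assign the identity to five of them and the exchange of
coordinates to the sixth. Conditions (S1) and (S2) hold, and each map taken alone
satisfies Corollary~\ref{cor:single}(iii). In a system generated by a rotation
family, however, a bijective \(\phi_{st}\) forces \(R_s=R_t\) and is the identity.
Going around the hexagon would then give the identity. So no market satisfying LAD
realizes the system.
\end{example}

The hypothesis of Theorem~\ref{thm:interval} cannot be relaxed for even one agent.

\begin{proposition}
\label{prop:maximal}
Let agent \(i\) have a choice function that satisfies substitutability and IRC but
violates LAD. There is a market containing \(i\), in which all other agents
satisfy LAD, with a one-agent shock for which \(\Phi\) does not preserve meets.
There is also such a market and shock for which the reachable set is not an
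interval.
\end{proposition}

\section{Two-Sided Shocks}
\label{sec:history}

A \emph{history} is a sequence of states \(s_0,\dots,s_n\) in which any two
consecutive states are comparable. Workers and firms may thus both enter and
leave. The market re-equilibrates after each step, by \(\Phi\) when the state
grows and by \(\Psi\) when it shrinks. Let \(H:S_{s_0}\to S_{s_n}\) be the
composite map.

\begin{theorem}
\label{thm:history}
\leavevmode
\begin{enumerate}
\item[(i)] \(H\) preserves order. If
\(\underline s\subseteq s_j\subseteq\overline s\) for all \(j\), then
\[
\Phi_{\underline s,s_n}\Psi_{\underline s,s_0}(Y)\preceq H(Y)\preceq
\Psi_{s_n,\overline s}\,\Phi_{s_0,\overline s}(Y).
\]
\item[(ii)] Every order-preserving map between finite lattices is isomorphic to
\(H\) for some market and a history in which one worker enters and then another
exits.
\item[(iii)] Under LAD, \(H\) preserves joins and meets, and its image is an
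interval. If in addition \(s_n=s_0\), then
\[
H(Y)=\bigl(Y\vee H(\bot_{s_0})\bigr)\wedge H(\top_{s_0}),
\qquad\text{and hence}\qquad H\circ H=H.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Each step preserves order. Let \(Y_j\) be the allocation after step \(j\),
with \(Y_0=Y\). When the state grows, \(\Phi_{s_j,\overline s}(Y_j)\) is unchanged
by Proposition~\ref{prop:known}(iv). When it shrinks,
\[
\Phi_{s_{j+1},\overline s}(Y_{j+1})
=\Phi_{s_j,\overline s}\,\Phi_{s_{j+1},s_j}\Psi_{s_{j+1},s_j}(Y_j)
\preceq\Phi_{s_j,\overline s}(Y_j).
\]
Hence \(\Phi_{s_n,\overline s}(H(Y))\preceq\Phi_{s_0,\overline s}(Y)\), and
\eqref{eq:adjoint} gives the upper bound. The lower bound is symmetric.

(ii) Let \(\mu:L\to L'\) preserve order. On \(E=\{1,2\}\), put
\(L_\emptyset=\mathcal O(L)\), \(L_{\{1\}}=L\) and \(L_{\{2\}}=L'\), and let
\(L_E\) have one element. Define
\[
\phi_{\emptyset,\{1\}}(I)=\bigvee I,\qquad\phi_{\emptyset,\{2\}}(I)=\bigvee\mu(I).
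\]
This system satisfies (S1) and (S2), so Theorem~\ref{thm:general} realizes it. By
\eqref{eq:adjoint}, the reverse map from \(\{1\}\) to \(\emptyset\) sends \(y\) to
\(\{y':y'\le y\}\). The history \(\{1\},\emptyset,\{2\}\) therefore sends \(y\) to
\(\bigvee_{y'\le y}\mu(y')=\mu(y)\).

(iii) By Theorem~\ref{thm:interval}, each step is a homomorphism. In a
distributive lattice, \(Y\mapsto Y\vee a\) maps \([c,d]\) onto
\([c\vee a,d\vee a]\), since any \(Z\) in the latter interval is the image of
\(Z\wedge d\). The dual statement holds for \(Z\mapsto Z\wedge b\). So each step
maps intervals onto intervals, and the first assertion follows.

By \eqref{eq:adjoint} and \eqref{eq:forward},
\(I_s(\Psi_{st}(Z))=(I_t(Z)\cap R_s)\cup(R_s\setminus R_t)\). Induction on \(n\)
now gives
\[
I_{s_n}(H(Y))=(I_{s_0}(Y)\cap M)\cup B,\qquad M=\bigcap_jR_{s_j},
\]
for a set \(B\) that does not depend on \(Y\). If \(s_n=s_0\), then \(B\) and
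\(M\cup B\) represent \(H(\bot_{s_0})\) and \(H(\top_{s_0})\). The formula follows
from \((I\cap M)\cup B=(I\cup B)\cap(M\cup B)\).
\end{proof}

By (i), among all histories from \(s\) to \(t\) in which each agent moves at most
once, the one through \(s\cup t\) is best for workers and the one through
\(s\cap t\) is worst. This is in the spirit of the results of
\citet{BlumRothblum2002} on the order of arrival in marriage markets.

By (ii), the image of \(H\) can be any subset of a finite lattice that has a least
and a greatest element. To see this, reorder the subset so that its remaining
elements are pairwise incomparable. The result is a lattice, and the inclusion
preserves order. Yang's theorem that the reachable set is a lattice thus fails for
two-sided shocks, and part (iii) restores it under LAD.

Part (iii) also shows that, under LAD, repeating a cycle of population changes has
no further effect. In a market realizing Example~\ref{ex:twist}, by contrast, each
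trip around the hexagon exchanges two stable allocations.

\section{Concluding Remarks}
\label{sec:conclusion}

We have described all systems of re-equilibration maps on three domains. Under
substitutability, the only restrictions are composition and the preservation of
joins and least elements. Under LAD, the systems are those of rotation families,
and the market remembers its initial allocation only through the rotations that
are present throughout its history. In one-to-one markets, condition (R3) also
ties together the orders on rotations in different states.

Theorems~\ref{thm:general} and~\ref{thm:lad} hold with single-agent events. The
construction in Theorem~\ref{thm:onetoone} lets a group of workers leave together,
and Lemma~\ref{lem:events} replaces such a group by an agent who signs several
contracts. We have not determined which systems arise when the market is
one-to-one and each event also involves only one agent.

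\appendix

\section{Proofs Omitted from the Main Text}

\subsection{Proofs for Sections~\ref{sec:model} and~\ref{sec:general}}

\begin{proof}[Proof of Lemma~\ref{lem:events}]
Let \(U\) be the set of exiting workers, and keep them in the market in all
states. For the first replacement, add a firm that accepts every offer from \(U\)
and is the first choice of each \(u\in U\). The event is the entry of this firm.
For the second, add a worker \(z\) who accepts every offer. For each \(u\in U\),
add a unit-demand firm \(h_u\) that ranks \(z\) above \(u\) and is the first
choice of \(u\). The event is the exit of \(z\).

Before the event, the new first choice of \(u\) is absent, or it employs \(z\) in
every stable allocation. After the event, \(u\) holds her new first choice in
every stable allocation, and so takes part in no other contract or block. Deleting
the new contracts is therefore a bijection between the stable sets in each state.
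A worker who holds her first choice in \(Z\) places no restriction on
\(Y\preceq Z\), and neither does a worker who has left. So these bijections
preserve \(\preceq\) in both directions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:network}]
Shrinking \(B\) enlarges both arguments of \(g\), so \(C_f\) is substitutable.
Firm \(f\) rejects only workers \(w'_v\), whose removal does not affect these
arguments, so IRC holds. Adding some \(w'_v\) to \(B\) displaces nobody. An added
\(u_k\) or \(w_v\) is chosen, and if \(g\) is nonexpansive she displaces at most
one worker. This gives LAD. Firm \(f'\) makes a separate unit-demand choice from
each pair \(\{w_v,w'_v\}\), and so has all three properties.

Let \(Y\) be stable in state \(s\). Firm \(f\) always accepts \(u_k\) and \(w_v\),
and \(f'\) always accepts \(w'_v\). Hence all workers who are present are
employed. If \(w'_v\) works for \(f'\), then \(f'\) rejects \(w_v\), who must work
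for \(f\). If \(w'_v\) works for \(f\), then \(f'\) would accept \(w_v\), who must
work for \(f'\). Thus \(Y=Y(s,A)\) for some \(A\).

In any allocation \(Y(s,A)\), the arguments of \(g\) at the workforce of \(f\) are
\(K(s)\) and \(A\). So \(f\) retains its workforce exactly when
\(A\subseteq g_s(A)\), and all other agents retain their contracts. Only workers
\(w_v\) and \(w'_v\) with \(v\notin A\) wish to move. Of these, \(w_v\) is
rejected by \(f'\), and \(w'_v\) is accepted by \(f\) exactly when
\(v\in g_s(A)\). Hence \(Y(s,A)\) is stable if and only if \(g_s(A)=A\). The
description of \(\preceq\) follows from the workers' rankings.
\end{proof}

\subsection{Proofs for Section~\ref{sec:lad}}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Put \(J=C_{W_t}(Y\cup Z)\) and \(M=C_{F_s}(Y\cup Z)\). By
Proposition~\ref{prop:known}(v) and its symmetric form, \(J\in S_t\) and
\(M\in S_s\). By path independence, an allocation \(Z'\in S_t\) satisfies
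\(J\preceq Z'\) exactly when \(Y\preceq Z'\) and \(Z\preceq Z'\). So
\eqref{eq:adjoint} gives \(J=\Phi(Y)\vee Z\). Symmetrically,
\(M=Y\wedge\Psi(Z)\).

Let \(x\in J\cap M\). Its worker is in \(W_t\) and its firm is in \(F_s\), so both
are present in both states. By substitutability, both choose \(x\) from \(Y+x\)
and from \(Z+x\). Stability gives \(x\in Y\cap Z\). Since also
\(J\cup M\subseteq Y\cup Z\), we obtain
\[
\chi(J)+\chi(M)\le\chi(Y)+\chi(Z)
\]
coordinatewise. LAD gives \(|J|\ge|C_{W_t}(Z)|=|Z|\) and
\(|M|\ge|C_{F_s}(Y)|=|Y|\), so equality holds.

For \(s=t\), the identity shows that \(Y\), \(Y\wedge Z\) and \(Y\vee Z\)
determine \(Z\). This cancellation property characterizes distributive lattices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rotations}]
(i) We first show that if \(Y^1\preceq Y^2\preceq Y^3\) are stable in increasing
states, then \(Y^1\cap Y^3\subseteq Y^2\). Let \(x\in Y^1\cap Y^3\). Both of its
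agents are present in the middle state. Its worker chooses it from
\(Y^2\cup Y^3\), and by Proposition~\ref{prop:known}(ii) its firm chooses it from
\(Y^1\cup Y^2\). Both therefore choose it from \(Y^2+x\), and stability gives
\(x\in Y^2\).

Suppose that the two covers have the same rotation \(\rho\), and take \(x\) with
\(\rho_x\neq0\). If \(\rho_x=1\), then \(x\in(Y'\cap Z')\setminus Z\), although
\(Y'\preceq Z\preceq Z'\). If \(\rho_x=-1\), then \(x\in(Y\cap Z)\setminus Y'\),
although \(Y\preceq Y'\preceq Z\). Both cases contradict the preceding paragraph.

(ii) By the theorem of \citet{Birkhoff1937}, mapping each element of a finite
distributive lattice to the set of join-irreducible elements below it is an
isomorphism onto the down-sets of the join-irreducible elements. A cover
\(Y\lessdot Y'\) adds one such element \(p\). We have \(Y\vee p=Y'\) and
\(Y\wedge p=p_*\), where \(p_*\) is the unique element covered by \(p\). By
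Lemma~\ref{lem:exchange}, the rotation of the cover is \(\chi(p)-\chi(p_*)\),
which depends only on \(p\). A maximal chain adds every \(p\) once, so by (i)
different elements \(p\) have different rotations. We may thus identify each \(p\)
with its rotation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:precedence}]
The set \(I=\{\tau:\tau<_r\rho\}\setminus\{\sigma\}\) is a down-set. Let
\(Y^0,Y^1,Y^2\in S_r\) correspond to \(I\), \(I\cup\{\sigma\}\) and
\(I\cup\{\sigma,\rho\}\). Since \(\sigma<_r\rho\), these are the only elements of
\([Y^0,Y^2]\). Along this chain, every change of assignment is a strict
improvement for a worker and a strict loss for a firm.

Suppose that some agent is affected by both rotations. She strictly prefers
\(Y^1\) to one of \(Y^0\) and \(Y^2\), so she holds a contract \(x\) in \(Y^1\).
This contract is in neither \(Y^0\) nor \(Y^2\). Its worker prefers it to her
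assignment in \(Y^0\), and its firm prefers it to its assignment in \(Y^2\), as
required.

Otherwise, \(\chi(Y^0)+\rho\) is the indicator of a matching \(Y^*\) made of
acceptable contracts. It agrees with \(Y^0\) for agents unaffected by \(\rho\),
and with \(Y^2\) for agents unaffected by \(\sigma\). For every worker it lies
between \(Y^0\) and \(Y^2\), and it differs from \(Y^0\), \(Y^1\) and \(Y^2\). So
it is not stable, and some contract \(x\) blocks it. Let \(w\) and \(f\) be the
agents of \(x\). If \(f\) were unaffected by \(\rho\), then \(x\) would block
\(Y^0\). Hence \(f\) holds \(\rho^+(f)\) in both \(Y^*\) and \(Y^2\). If \(w\)
were unaffected by \(\sigma\), then \(x\) would block \(Y^2\). Hence \(w\) holds
\(\sigma^-(w)\) in \(Y^*\), and \(x\) has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:single}]
Clearly (ii) implies (i), and (i) implies (iii) by Lemma~\ref{lem:exchange} and
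Theorem~\ref{thm:interval}. Assume (iii), and write \(L=\mathcal O(P)\) and
\(L'=\mathcal O(P')\). The map \(\psi\) is induced by an isomorphism from the
up-set \(P\setminus a\) of \(P\) onto the down-set \(b\) of \(P'\). Identify these
two subsets, and keep all other elements distinct. This gives a rotation family on
one event that generates \(\phi\).

To check (R3), let \(\rho\) cover \(\sigma\) in \(R_r\), and let \(s\subseteq t\),
\(\rho\in R_s\) and \(\sigma\in R_t\). With one event, \(r\) and \(s\) are
comparable. If \(s\subseteq r\), then (R1) gives \(\sigma<_s\rho\). If
\(r\subseteq s\), then (R2) gives \(\sigma\in R_s\), and (R1) gives
\(\sigma<_s\rho\). Theorem~\ref{thm:onetoone} now gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:maximal}]
Suppose first that \(i\) is a firm. There are \(B\subseteq X_i\) and
\(z\in X_i\setminus B\) with \(|C_i(B+z)|<|C_i(B)|\). By IRC, \(z\in C_i(B+z)\).
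By substitutability, \(C_i(B+z)\setminus\{z\}\subseteq C_i(B)\). So there are two
distinct contracts \(x_1,x_2\in C_i(B)\setminus C_i(B+z)\).

We may treat the contracts of \(i\) as belonging to distinct unit-demand workers.
If several belong to one worker, let her choose the union of the choices of these
separate workers. This preserves substitutability, IRC, LAD, stability and
\(\preceq\).

Make each contract in \(B\) the first choice of its worker, and make the contracts
in \(X_i\setminus(B+z)\) unacceptable to their workers. Add a unit-demand firm
\(c\) that ranks \(w(x_1)\) above \(w(z)\). Worker \(w(x_1)\) ranks \(c\) second.
Worker \(w(z)\) ranks \(c\) first and \(z\) second. Add also the agents of
\(\mathcal M(g)\), with \(K=\{1,2\}\) and \(|V|=1\). The role of \(u_1\) is played
by \(w(x_2)\), who ranks \(f\) second. The shock is the exit of \(u_2\). Since
\(|V|=1\), every monotone \(g\) is nonexpansive, so all agents other than \(i\)
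satisfy LAD.

In a stable allocation, a firm holds its choice from the contracts that their
workers hold or would accept \citep[Proposition~1]{Yang2023}. There are thus two
cases, which we label by \(p\in\{0,1\}\).
\begin{itemize}
\item If \(w(z)\) does not work for \(c\), put \(p=0\). Then \(i\) holds
\(C_i(B+z)\), worker \(w(x_1)\) works for \(c\), and \(u_1\) works for \(f\).
\item If \(w(z)\) works for \(c\), put \(p=1\). Then \(i\) holds \(C_i(B)\), which
contains \(x_1\) and \(x_2\), and \(u_1\) is unavailable to \(f\).
\end{itemize}
Neither configuration is blocked by a contract of \(i\) or \(c\), and the workers
involved all weakly prefer the second. Let \(\varepsilon=0\) before the shock and
\(\varepsilon=1\) after it. As in Lemma~\ref{lem:network}, the stable allocations
are the pairs \(pq\in\{0,1\}^2\) with \(q=g(p,\varepsilon,q)\), ordered
coordinatewise.

For \(g=q\vee(p\wedge\varepsilon)\), the pre-shock lattice is \(\{0,1\}^2\) and
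the post-shock lattice is \(\{00,01,11\}\). Here \(\Phi(10)\wedge\Phi(01)=01\),
whereas \(\Phi(00)=00\). For \(g=(q\vee p)\wedge\varepsilon\), the lattices are
\(\{00,10\}\) and \(\{00,01,11\}\). The reachable set is \(\{00,11\}\), which is
not an interval.

The dual choices give the corresponding failures for \(\Psi\). In both, the
pre-shock lattice is \(\{00,10,11\}\). For \(g=q\wedge(p\vee\varepsilon)\), we have
\(\Psi(10)\vee\Psi(01)=10\) and \(\Psi(11)=11\). For
\(g=(q\wedge p)\vee\varepsilon\), the image of \(\Psi\) is \(\{00,11\}\).
Exchanging the two sides reverses the order and turns \(\Psi\) into \(\Phi\). This
proves the proposition when \(i\) is a worker.
\end{proof}

\end{document}
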